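\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\bad}{bad}
\newcommand{\obj}{\mathtt{Obj}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\good}{\mathcal{G}}

\title{Approximate Trace Reconstruction via Shortest Paths\\ (A Short Proof for Three Traces)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Das and Krauthgamer proved that a random string $s\in\{0,1\}^n$ can be recovered within edit distance $O(p^2\log(1/p)\,n)$, deterministically and in near-linear time, from \emph{three} traces of an insertion-deletion channel with small rate $p$. We give a short, self-contained proof of this theorem. It also removes the factor $\log(1/p)$: the error is $O(p^2n+\log n)$ and the running time is $O(n\log^2 n)$.

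The proof views a joint alignment of the three traces as a lattice path, and cuts it wherever it meets the path planted by the channel. A detour around a single planted edit is harmless, by the triangle inequality. Detours around two or more edits are rare, by one union bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Trace Reconstruction.}
How well can a string be estimated from very few noisy copies? We study this question for the \emph{insertion-deletion channel} $R_p$, which repeats the following until its input is exhausted. With probability $1-p$ it copies the next input bit, with probability $p/2$ it discards that bit, and with probability $p/2$ it writes a fresh uniform bit and consumes no input. The output is called a \emph{trace}.

A single trace of $s\in\{0,1\}^n$ is typically within edit distance $O(pn)$ of $s$. The main theorem of Chakraborty, Das and Krauthgamer~\cite[Theorem~1.1]{CDK21} says that for random $s$, three traces do much better. For $p$ below an absolute constant, a deterministic $\tilde O(n)$-time algorithm achieves error $O(p^2\log(1/p)\,n)$ with probability at least $1-n^{-1}$. Our contribution is a simpler proof, which gives the following stronger statement. Logarithms are to base $2$.

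\begin{theorem}
\label{thm:main}
There are constants $c_0,C>0$ and a deterministic algorithm such that the following holds for all $p\in(0,c_0]$ and $n\ge10$. Given three independent traces from $R_p(s)$, for a uniformly random $s\in\{0,1\}^n$, the algorithm outputs in time $O(n\log^2n)$ a string $z$ with\footnote{A trace can be arbitrarily long. On every input the time is $O(N\log^2N)$, where $N-2$ is the length of the first trace, and $N\le 2n+2$ is part of the success event. The algorithm needs neither $p$ nor $n$. If it is given $n$, it can simply stop when $N>2n+2$.}
\[
\Pr\big[\ED(s,z)\le C(p^2n+\log n)\big]\ge1-n^{-3}.
\]
\end{theorem}

This implies the theorem of~\cite{CDK21} as soon as $n\ge p^{-2}$, because then
\[
\log n=\log(p^2n)+2\log(1/p)\le3p^2\log(1/p)\,n.
\]
Their theorem is likewise a statement about $n$ that is large in terms of $p$.\footnote{Its proof absorbs an additive error of order $n/(p\sqrt{\log n})$. Some such condition is necessary. For $p=n^{-3/5}$ the bound $O(p^2\log(1/p)\,n)$ demands exact recovery, yet with probability $\Theta(n^{-4/5})$ some bit is deleted from all three traces.}

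\paragraph{Median String.}
The guiding idea of~\cite{CDK21} is that an approximate median of the traces $s_1,s_2,s_3$ must be close to $s$. Write $\obj(y)=\sum_{j=1}^3\ED(y,s_j)$ and $\opt=\min_y\obj(y)$. A few extra lines give the following counterpart of~\cite[Theorem~1.2]{CDK21}. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:median}
In the setting of Theorem~\ref{thm:main}, with probability at least $1-n^{-3}$, every string $y$ satisfies
\[
\ED(s,y)\le\obj(y)-\opt+C(p^2n+\log n).
\]
\end{theorem}

\subsection{Related Work}

Exact reconstruction of a random string is possible from $\exp(O(\log^{1/3}n))$ traces~\cite{HPPZ}. For approximate reconstruction under the deletion channel, Chase and Peres~\cite{CP21} obtain error $\epsilon n$ from a number of traces independent of $n$. For deletion rate $p$, Chen, De, Lee, Servedio and Sinha~\cite{CDLSS21} obtain error $(pM)^{\Omega(M)}n$ from $M\le\Theta(1/p)$ traces in polynomial time. Neither result gives the three-trace theorem, and we know of no earlier proof of it other than the one in~\cite{CDK21}.

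Several of our ingredients are borrowed. From~\cite{CDK21} we take the use of a median, the device of fixing the noise before the bits, and the observation that a wrong alignment imposes many independent equalities. The lattice is that of the classical dynamic program for multiple alignment~\cite{Sankoff75}. The closest work in technique is by Ganesh and Sy~\cite{GS20}, who compute the edit distance between a random string and one noisy copy of it in time $O(n\log n)$. They decompose an alignment into ``breaks'' from the planted one. Their algorithm tracks the planted alignment at scale $\log n$ and then runs a dynamic program nearby, and ours is a three-string version of this scheme. Finally, summing a generating function over detours from the correct path goes back to Viterbi's analysis of convolutional codes~\cite{Viterbi71}. What we add is that for three traces, only detours around at least two planted edits need to be counted, and that this count gives $O(p^2)$ errors per position.

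\subsection{Technical Overview}

The proof in~\cite{CDK21} works with pairs of strings. It isolates well-spaced edits, bounds the edit distance from below, and shows by a case analysis that near-optimal pairwise alignments are almost unique. It then composes such alignments through the median and through $s$, and compares the results. A further argument applies this analysis to short blocks.

We avoid these steps by aligning all three traces at once. An alignment is a path in a three-dimensional lattice, and it spells a string by majority vote. The channel plants one such path $P$, which spells $s$ except for the $O(p^2n)$ bits deleted more than once. Any other alignment differs from $P$ by detours. Suppose that a detour replaces $k$ edits of $P$ by $k'$ edits. The two spelled strings can be compared through each of the three traces, so their distance is at most $\lfloor(k+k')/3\rfloor$. This is paid for by the extra cost $k'-k$, unless $k\ge2$ and $k'\le2k$.

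A detour of the latter kind starts at a given place with probability $(O(p))^k$. Indeed, each match off $P$ is a coincidence between random bits, so the sum over all lengths of the detour is a product of geometric series. No window length has to be chosen, which is why no factor $\log(1/p)$ appears. Hence \emph{every} alignment that costs no more than $P$ spells a good estimate of $s$ (Section~\ref{sec:robust}). To find one, we cover $P$ by boxes of side $O(\log n)$ and compute a shortest path in their union (Section~\ref{sec:algo}).

\subsection{Preliminaries}

Throughout, $n\ge10$ and $p\le c_0:=2^{-22}$. Constants are chosen only for ease of checking. As in the analysis of~\cite{CDK21}, $\ED$ counts insertions and deletions. Allowing substitutions can only decrease the error in Theorem~\ref{thm:main}.

\paragraph{Alignments.}
A \emph{vertex} is an integer triple $a$ with $0\le a_j\le|s_j|$ for $j=1,2,3$. A \emph{step} goes from a vertex $a$ to a vertex $a+d$, for a nonzero \emph{direction} $d\in\{0,1\}^3$. It \emph{reads} the symbols $s_j[a_j+1]$ for which $d_j=1$, and it is \emph{valid} if these symbols are equal. A step in direction $(1,1,1)$ is a \emph{match}, and a step in one of the other six directions is an \emph{edit}.

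The cost of a path $R$, denoted $\cost(R)$, is its number of edits. A path is valid if all its steps are. A valid path spells a string $\out(R)$: each step that reads at least two symbols writes their common value, and the other steps write nothing. An \emph{alignment} is a valid path from $(0,0,0)$ to $(|s_1|,|s_2|,|s_3|)$.

\begin{lemma}
\label{lem:triangle}
Let $R,R'$ be valid paths from $a$ to $b$, and let $x_j=s_j[a_j+1,b_j]$. Then $\sum_j\ED(\out(R),x_j)\le\cost(R)$, and
\[
3\ED(\out(R),\out(R'))\le\cost(R)+\cost(R').
\]
\end{lemma}

\begin{proof}
An edit that reads one symbol omits a symbol of one $x_j$. An edit that reads two symbols writes a symbol that is absent from one $x_j$. This gives the first inequality. For the second, sum the triangle inequality $\ED(\out(R),\out(R'))\le\ED(\out(R),x_j)+\ED(\out(R'),x_j)$ over $j$.
\end{proof}

\paragraph{Counting Paths.}
A path is determined by its first vertex and its \emph{word}, that is, its sequence of directions. For a word $w$, let $\cost(w)$ be its number of edits and $m(w)$ its number of matches. A word of cost $i$ consists of $i$ edits and $i+1$ possibly empty runs of matches. Since $\sum_{\ell\ge0}2^{-\ell/6}<10$, we have
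\begin{equation}
\label{eq:count}
\sum_{w:\ \cost(w)\le k}2^{-m(w)/6}\le\sum_{i=0}^k6^i\,10^{i+1}\le2^{6k+4}.
\end{equation}

\section{The Planted Alignment}
\label{sec:model}

We generate the three traces, together with an alignment $P$, in rounds $i=1,\dots,n$. Round $i$ is as follows.
\begin{enumerate}
\item For $j=1,2,3$ in turn, toss a coin with heads probability $p/2$ until it shows tails. For each heads, append a fresh uniform bit to $s_j$, and extend $P$ by the $j$-th unit vector.
\item For each $j$, toss a coin with heads probability $p/(2-p)$, and append $s[i]$ to $s_j$ if it shows tails. Extend $P$ by the indicator vector of the traces that received $s[i]$, unless this vector is zero.
\end{enumerate}
This produces three independent samples of $R_p(s)$, because $p/(2-p)$ is the probability that the channel deletes, given that it does not insert.

The coins alone determine $P$ and the lengths of the traces. Given the coins, each step of $P$ reads all the copies of one \emph{underlying bit} (a bit of $s$ or an inserted bit), and the underlying bits are independent and uniform. The next two lemmas describe these two sources of randomness.

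\begin{lemma}
\label{lem:edits}
For any $k$ distinct indices, the probability that the steps of $P$ with these indices all exist and are edits is at most $(3p)^k$.
\end{lemma}

\begin{proof}
Condition on the coins tossed up to the moment when $P$ has $t\ge0$ steps. If the process is not over, the round containing the next toss ends with no further heads with probability at least $(1-\frac p2)^3(1-\frac p{2-p})^3=(1-p)^3$. In that case step $t+1$ is a match. So step $t+1$ is an edit with conditional probability at most $3p$, and the chain rule finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:matches}
Fix the coins, a path, and $m$ matches on this path that are not steps of $P$. The probability that these matches are all valid is at most $2^{-m/3}$.
\end{lemma}

\begin{proof}
A match that reads three copies of one underlying bit is a step of $P$. So each of our matches requires two distinct underlying bits to be equal. Charge it to the later of the two, in the order of $P$. A bit has at most three copies and a path reads each copy at most once, so at least $m/3$ distinct bits are charged. Reveal the bits in order. Each charged bit must equal a specified earlier bit, which has conditional probability $1/2$.
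\end{proof}

\paragraph{Basic Properties.}
Let $\good$ be the event that $P$ has at most $2n$ steps, that $|s_1|\ge n/2$, and that $\ED(s,\out(P))\le5p^2n+4\log n$.

\begin{claim}
\label{clm:good}
$\Pr[\good]\ge1-3n^{-4}$.
\end{claim}

\begin{proof}
The path $P$ has at most $n$ matches. By Lemma~\ref{lem:edits}, the first condition therefore fails with probability at most $\binom{2n}{n}(3p)^n\le n^{-4}$. The second fails only if $s_1$ suffers at least $n/2$ deletions, which has probability at most $2^np^{n/2}\le n^{-4}$. Finally, $\out(P)$ is obtained from $s$ by removing the $D$ bits that are deleted in at least two traces. We have $\mathbb{E}[2^D]\le(1+3p^2)^n\le2^{5p^2n}$, so by Markov's inequality the third condition fails with probability at most $n^{-4}$.
\end{proof}

\section{Robustness of Cheap Alignments}
\label{sec:robust}

This section contains the main step: the error of an alignment is controlled by its excess cost over $P$.

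\begin{lemma}
\label{lem:robust}
There is an absolute constant $C$ such that, with probability at least $1-4n^{-4}$, the event $\good$ holds and every alignment $Q$ satisfies
\[
\ED(s,\out(Q))\le\cost(Q)-\cost(P)+C(p^2n+\log n).
\]
\end{lemma}

Paths are monotone, so the common vertices of $P$ and $Q$ appear in the same order on both. Cut both paths at all these vertices. This gives pairs $(P',Q')$ of subpaths with the same endpoints. Call a pair \emph{bad} if
\[
\cost(P')\ge2\qquad\text{and}\qquad\cost(Q')\le2\cost(P'),
\]
and let $\bad(Q)$ be the sum of $\cost(P')$ over the bad pairs. A step shared by $P$ and $Q$ forms a pair by itself, and that pair is not bad. Thus in a bad pair, no step of $Q'$ is a step of $P$.

\begin{claim}
\label{clm:pieces}
Every alignment $Q$ satisfies $\ED(\out(P),\out(Q))\le\cost(Q)-\cost(P)+2\bad(Q)$.
\end{claim}

\begin{proof}
Consider a pair with $k=\cost(P')$ and $k'=\cost(Q')$, and put $\Delta=\ED(\out(P'),\out(Q'))$. By Lemma~\ref{lem:triangle}, $\Delta\le\lfloor(k+k')/3\rfloor$.
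\begin{itemize}
\item If the pair is bad, we use $\Delta\le(k'-k)+2k$.
\item If $k'\ge2k$, then $\Delta\le k'-k$.
\item Otherwise $k=1$ and $k'\le1$. The displacement of a path with exactly one edit is not a multiple of $(1,1,1)$, so $k'=1$. Hence $\Delta=0=k'-k$.
\end{itemize}
Edit distance is subadditive under concatenation, so summing over the pairs proves the claim.
\end{proof}

\begin{claim}
\label{clm:bad}
Let $T=2^{53}p^2n+4\log n$. The probability that $\good$ holds and some alignment $Q$ has $\bad(Q)\ge T$ is at most $n^{-4}$.
\end{claim}

\begin{proof}
We take a union bound over all possible lists of bad pairs. A \emph{shape} is a pair of words $(u,w)$ with the same displacement, such that $\cost(u)\ge2$ and $\cost(w)\le2\cost(u)$. A \emph{record} $\rho$ is a set of triples $(t,u,w)$, where each $(u,w)$ is a shape and the indices $t\in\{1,\dots,2n\}$ are distinct. Its \emph{weight} $\|\rho\|$ is the sum of $\cost(u)$ over its triples. Under $\good$, every alignment $Q$ has a record of weight $\bad(Q)$: for each bad pair, list the index in $P$ of the first step of $P'$, the word of $P'$, and the word of $Q'$.

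Fix a record $\rho$. For it to be the record of some alignment, $P$ must contain the words $u$, disjointly and at the listed indices. This prescribes $\|\rho\|$ edits, so it has probability at most $(3p)^{\|\rho\|}$ by Lemma~\ref{lem:edits}. Now fix coins for which it happens. Replacing each $u$ by its $w$ turns $P$ into a fixed path. The matches in the substituted parts must all lie off $P$ and be valid. By Lemma~\ref{lem:matches},
\[
\Pr[\rho\text{ is the record of some alignment}]\le\prod_{(t,u,w)\in\rho}(3p)^{\cost(u)}\,2^{-m(w)/3}.
\]
If $\|\rho\|\ge T$, we may multiply this bound by $2^{\|\rho\|-T}\ge1$. A record chooses at most one shape for each $t$. Summing over records, the probability in the claim is therefore at most
\[
2^{-T}(1+W)^{2n},\qquad\text{where}\quad W=\sum_{\text{shapes }(u,w)}(6p)^{\cost(u)}\,2^{-m(w)/3}.
\]

It remains to bound $W$. In a shape with $\cost(u)=k$, comparing the first coordinates of the two displacements gives $m(u)\le m(w)+2k$. Hence $2^{-m(w)/3}\le2^{k/3}\,2^{-m(u)/6}\,2^{-m(w)/6}$. Applying~\eqref{eq:count} to $u$ and to $w$ separately,
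\[
W\le\sum_{k\ge2}(6p)^k\,2^{k/3}\,2^{6k+4}\,2^{12k+4}\le2^8\sum_{k\ge2}(2^{21}p)^k\le2^{51}p^2.
\]
Thus $2^{-T}(1+W)^{2n}\le2^{-T+4Wn}\le n^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
By Claims~\ref{clm:good} and~\ref{clm:bad}, with probability at least $1-4n^{-4}$ the event $\good$ holds and $\bad(Q)<T$ for every alignment $Q$. Claim~\ref{clm:pieces} and the triangle inequality then give
\[
\ED(s,\out(Q))\le(5p^2n+4\log n)+\cost(Q)-\cost(P)+2T.\qedhere
\]
\end{proof}

\section{From Alignments to Approximate Medians}
\label{sec:median}

Any candidate median defines an alignment, so Lemma~\ref{lem:robust} applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Given $y$, fix for each $j$ an optimal set of insertions and deletions that turns $y$ into $s_j$. Build an alignment $Q$ from these operations, just as $P$ was built from those of the channel, with any trailing insertions placed at the end. An insertion contributes $1$ to both $\obj(y)$ and $\cost(Q)$. A symbol of $y$ that is deleted in $0,1,2,3$ traces contributes $0,1,2,3$ to $\obj(y)$ and $0,1,1,0$ to $\cost(Q)$, respectively. It is missing from $\out(Q)$ exactly in the last two cases. Therefore
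\[
\cost(Q)+\ED(y,\out(Q))\le\obj(y).
\]
Also, $\opt\le\obj(\out(P))\le\cost(P)$ by Lemma~\ref{lem:triangle}. The theorem now follows from Lemma~\ref{lem:robust} and the triangle inequality.
\end{proof}

\section{Near-Linear-Time Approximate Trace Reconstruction}
\label{sec:algo}

By Lemma~\ref{lem:robust}, it suffices to find an alignment that costs no more than $P$. We do this by finding a small set of vertices that contains $P$.

\paragraph{Description of the algorithm.}
Call the first coordinate of a vertex its \emph{height}. Set
\[
K=\lceil\log(2|s_1|+2)\rceil,\qquad L=100K,\qquad r=\lfloor|s_1|/L\rfloor,\qquad v^0=(0,0,0).
\]
Once $v^i$ is defined, let $B^i$ be the box of all vertices within $\ell_\infty$-distance $4L$ of it. Ties are broken by any fixed rule.
\begin{enumerate}
\item For $i=0,\dots,r-1$, find a cheapest valid path inside $B^i$ from any vertex of height $iL$ to any vertex of height $(i+1)L$. Let $v^{i+1}$ be its last vertex. (Such a path exists, since steps in direction $(1,0,0)$ are always valid.)
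\item Find a cheapest alignment $Q$ inside $B^0\cup\dots\cup B^r$, and output $z=\out(Q)$. If there is none, output $s_1$.
\end{enumerate}

\paragraph{Correctness proof.}
At scale $\log n$, the planted path is cheap everywhere, and every cheap valid path touches it.

\begin{claim}
\label{clm:local}
The probability that $\good$ holds and one of the following fails is at most $n^{-4}$.
\begin{enumerate}
\item[(a)] Every subpath of $P$ with at most $200K$ steps has fewer than $K$ edits.
\item[(b)] Every valid path with at most $K$ edits and at least $99K$ matches shares a match with $P$.
\end{enumerate}
\end{claim}

\begin{proof}
Under $\good$ we have $K\ge\log n$. We bound the failure probability for each fixed integer $K\ge\log n$, and then sum. For (a), Lemma~\ref{lem:edits} gives the bound
\[
2n\binom{200K}{K}(3p)^K\le2n(600ep)^K\le2n\,2^{-10K}.
\]
For (b), fix coins for which $P$ has at most $2n$ steps. There are at most $(2n+1)^3\le27n^3$ choices for the first vertex of a path. Lemma~\ref{lem:matches} and~\eqref{eq:count} give the bound
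\[
27n^3\sum_{\substack{w:\ \cost(w)\le K\\ m(w)\ge99K}}2^{-m(w)/3}\le27n^3\,2^{-99K/6}\,2^{6K+4}\le432n^3\,2^{-10K}.
\]
The total over all $K\ge\log n$ is at most $500n^{-7}\le n^{-4}$.
\end{proof}

\begin{claim}
\label{clm:cover}
If (a) and (b) hold, then $P$ lies inside $B^0\cup\dots\cup B^r$.
\end{claim}

\begin{proof}
For $0\le i\le r$, let $a^i$ be the first vertex of $P$ of height $iL$, and let $a^{r+1}$ be the last vertex of $P$. The subpath $P^i$ from $a^i$ to $a^{i+1}$ has at most $L$ matches. It has fewer than $2L$ steps, as otherwise its first $2L$ steps would violate (a). By (a) again, $\cost(P^i)<K$.

We show by induction that $\|v^i-a^i\|_\infty\le2L$ for $0\le i\le r$, which implies that $P^i$ lies inside $B^i$. For $i=0$ the two vertices coincide. Suppose the bound holds for some $i<r$. Then $P^i$ is a candidate in iteration $i$, so the chosen path $R$ has fewer than $K$ edits. Since $R$ gains height $L$, it has between $99K$ and $L$ matches, and hence fewer than $2L$ steps. By (b), it shares a match with $P$. This match starts at a vertex $b$ with height in $[iL,(i+1)L)$, so $b$ lies on $P^i$. Both $v^{i+1}$ and $a^{i+1}$ therefore lie in $b+[0,2L]^3$, which completes the induction.
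\end{proof}

With probability at least $1-5n^{-4}\ge1-n^{-3}$, the conclusion of Lemma~\ref{lem:robust} holds together with (a) and (b). By Claim~\ref{clm:cover}, $P$ is then a candidate in the second stage of the algorithm. So $\cost(Q)\le\cost(P)$, and $\ED(s,z)\le C(p^2n+\log n)$.

\paragraph{Running time analysis.}
The valid steps form an acyclic graph of out-degree at most $7$. Each shortest-path computation thus takes time linear in the number of vertices involved. A box has $O(L^3)$ vertices. Each height meets at most nine boxes, so a vertex of the union can be located in constant time. Both stages therefore take time $O((r+1)L^3)=O(N\log^2N)$, where $N=|s_1|+2$. Under $\good$ we have $|s_1|\le2n$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}
\label{sec:conclusion}

The three-trace theorem rests on two facts. A detour around one planted edit cannot change the spelled string without raising the cost, and cheap detours around $k$ planted edits occur at rate $(O(p))^k$. Our constants are poor, and it would be interesting to determine the best constant in front of $p^2n$ as $p\to0$. Another natural question is whether the same count gives the optimal power of $p$ for every fixed number of traces.

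\end{document}
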